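\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\eind}{\operatorname{eind}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ov}{\overline}

\title[Effective index and symbol length]{Effective index, symbol length,
and specialization in Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Krashen's theorem that the symbol length of a
Galois cohomology class is bounded in terms of the degree of a splitting
field, provided that classes of lower degree have splitting fields of
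bounded degree. The proof uses dimension shifting and the specialization
of a single class along discrete valuations. The bound is independent of
the field and of its characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $\ell$ a positive integer invertible in $F$. A
\emph{symbol} in $H^d(F,\mu_\ell^{\otimes d})$ is a cup product of $d$
elements of $H^1(F,\mu_\ell)$. By the norm residue theorem, due to
Merkurjev and Suslin \cite{MS} for $d=2$ and to Rost and Voevodsky
\cite{Voe} in general, every class is a sum of symbols. It is natural to
ask whether a class that splits over a small extension is a sum of few
symbols.

In degree $2$ the answer is yes, as one sees by specializing a generic
division algebra (see \cite{Mat}, and \cite{Fir} for a version over
semilocal rings). In higher degree, Krashen \cite[Theorem~4.2]{Kra} gave a
positive answer under the assumption that classes of lower degree, over
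finite extensions of $F$, also split over small extensions. His theorem is
used in \cite{Kra} and \cite{BG} to characterize finiteness of the
$u$-invariant.

\smallskip

In this paper we prove Krashen's theorem in full, working only with fields
and their Galois groups. Apart from the norm residue theorem, which is
needed for symbol length to be finite at all, the tools are Shapiro's lemma
and the basic Galois theory of a discrete valuation.

\section*{Acknowledgments}

The main theorem is Krashen's, and so is the plan of first inflating the
class from a finite group of bounded order. The other closely related work
is that of Saltman \cite{Sal}, who independently bounded mod $2$ symbol
lengths over fields of finite $u$-invariant, using generic Galois
extensions and the Hochschild--Serre spectral sequence.

The methods used here also have precedents. Section~\ref{specialization}
is modeled on the theory of negligible classes, where the \emph{vanishing}
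of an inflated class is tested on a generic extension
\cite[Proposition~2.1]{GM} and in characteristic zero (Serre,
\cite[Part~I, \S 26]{GMS}). We observe that its \emph{length} can be tested
in the same way. The linear change of variables in that section is the
familiar one behind the ``no-name lemma.'' Section~\ref{shifting} is a
quantitative form of classical dimension shifting, in the spirit of Serre's
exercises on good groups \cite[I, \S 2.6]{Ser}.

\section{Overview and general remarks}

Throughout, $\ell$ and $d$ are fixed positive integers, and $\Gamma_F$
denotes the absolute Galois group of a field $F$.

\subsection*{Symbol length}

\begin{defn}
Let $\alpha\in H^q(F,\mu_\ell^{\otimes q})$ with $q>0$. Its \emph{length}
$\lambda(\alpha)$ is the least number of symbols with sum $\alpha$. Its
\emph{effective index} $\eind(\alpha)$ is the least value of $[L:F]$ over
the finite separable extensions $L/F$ that split $\alpha$, meaning that
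$\alpha_L=0$.
\end{defn}

\begin{defn}
Let $N=(N_m)_{m>0}$ be a sequence of positive integers. We call a field $F$
\emph{$N$-bounded below degree $d$} if $\ell$ is invertible in $F$ and
\[
\eind(\beta)\le N_m
\quad\text{whenever}\quad
\beta\in H^q(L,\mu_\ell^{\otimes q}),\quad [L:F]\le m,\quad 0<q<d .
\]
\end{defn}

This is the hypothesis of \cite[Theorem~4.2]{Kra}. We leave out degree $0$,
where a nonzero class has no splitting field.

\begin{thm*}[\ref{main}]
Let $F$ be $N$-bounded below degree $d$, and let
$\alpha\in H^d(F,\mu_\ell^{\otimes d})$ satisfy $\eind(\alpha)\le e$. Then
$\lambda(\alpha)$ is at most a constant depending only on $\ell$, $d$, $e$
and $N$.
\end{thm*}

\subsection*{The two steps}

The first step bounds the length of the classes inflated from a given
cohomology class of a finite group. In \cite[\S 3]{Kra} this is done by
developing an abelian category of presentable functors, covering \'etale
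cohomology functors by schemes, and proving a compactness theorem by
Noetherian induction. We show instead that one explicit inflation, in
characteristic zero, is at least as long as all the others
(Theorem~\ref{generic}). No parameter space is needed, and the resulting
bound for this step is attained.

The second step shows that $\alpha$ is inflated from a group of bounded
order. In \cite[\S 4]{Kra} this is done by following $\alpha$ through the
filtrations of a succession of Hochschild--Serre spectral sequences. We
instead lower the degree of $\alpha$ to $0$ by Shapiro's lemma
(Theorem~\ref{inflation}). In degree $0$, inflation is the identity.

\begin{rem}
As in \cite{Kra}, the final constant is not given numerically. Here it is
the largest length in an explicit finite list of classes.
\end{rem}

\section{Specialization and bounding symbol length}\label{specialization}

Fix a finite group $G$, a homomorphism $\chi\colon G\to(\Z/\ell)^*$, and a
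class $c\in H^d(G,\Z/\ell)$, where $g\in G$ acts on $\Z/\ell$ as
multiplication by $\chi(g)^d$.

\subsection{Fields with a group action}

\begin{defn}
A \emph{$(G,\chi)$-field} is a field $E$ with a faithful action of $G$ and a
chosen primitive $\ell$-th root of unity $\zeta\in E$ such that
$g\zeta=\zeta^{\chi(g)}$ for all $g\in G$.
\end{defn}

For such a field, $\ell$ is invertible, $E/E^G$ is Galois with group $G$,
and $1\mapsto\zeta^{\otimes d}$ identifies the $G$-module $\Z/\ell$ with
$\mu_\ell^{\otimes d}$. Inflating $c$ along $\Gamma_{E^G}\to G$ therefore
gives a class
\[
c(E)\in H^d(E^G,\mu_\ell^{\otimes d}).
\]

\begin{defn}
Let $E$ and $E'$ be $(G,\chi)$-fields. We write $E\hookrightarrow E'$ if
there is a $G$-equivariant embedding of $E$ in $E'$ preserving $\zeta$. We
write $E\rightsquigarrow E'$ if $E$ has a $G$-invariant discrete valuation
whose residue field, with the induced action and the residue of $\zeta$, is
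$E'$.
\end{defn}

We will use the following standard fact \cite[Part~I, Lemma~7.6]{GMS}:
\emph{if $L$ is a complete discretely valued field with residue field
$\ov L$, then the natural surjection $\Gamma_L\to\Gamma_{\ov L}$ is split by
a continuous homomorphism.} (A compatible system of roots of a uniformizer
splits the tame quotient. In residue characteristic $p>0$, this splitting
lifts because wild inertia is a pro-$p$ group and
$\cd_p\Gamma_{\ov L}\le1$; see \cite[I, \S 3.4 and II, \S 2.2]{Ser}.)

\begin{lem}\label{monotone}
If $E\hookrightarrow E'$ or $E\rightsquigarrow E'$, then
$\lambda(c(E'))\le\lambda(c(E))$.
\end{lem}

\begin{proof}
It suffices to find a continuous homomorphism
$s\colon\Gamma_{(E')^G}\to\Gamma_{E^G}$ commuting with the maps to $G$.
Indeed, both groups act on $\mu_\ell=\langle\zeta\rangle$ through $\chi$, so
$s$ induces a pullback $s^*$ on cohomology with coefficients in each
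$\mu_\ell^{\otimes q}$. This pullback takes $c(E)$ to $c(E')$. It preserves
cup products, and so takes symbols to symbols.

If $E\hookrightarrow E'$, restriction of automorphisms is such a
homomorphism.

Suppose that $E\rightsquigarrow E'$. By the first case we may replace $E$ by
its completion. Then $L=E^G$ is complete, and $\ov L\subset (E')^G$. The
inequalities
\[
|G|=[E':(E')^G]\le[E':\ov L]\le[E:L]=|G|
\]
show that $\ov L=(E')^G$ and that $E/L$ is unramified. Hence $\Gamma_L\to G$
is the composite $\Gamma_L\to\Gamma_{\ov L}\to G$, and we may take for $s$
any continuous splitting of $\Gamma_L\to\Gamma_{\ov L}$.
\end{proof}

\subsection{The generic class}

Adjoin to the $\ell$-th cyclotomic field one variable for each element of
$G$, and make the result a $(G,\chi)$-field as follows:
\[
U_{G,\chi}=\Q(\zeta)(x_g: g\in G),\qquad
h\zeta=\zeta^{\chi(h)},\quad hx_g=x_{hg}.
\]

\begin{thm}\label{generic}
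For every $(G,\chi)$-field $E$, of any characteristic,
\[
\lambda(c(E))\le\lambda(c(U_{G,\chi}))<\infty .
\]
\end{thm}

\begin{proof}
Finiteness is the norm residue theorem for the field $(U_{G,\chi})^G$. Let
$k\subset E$ be the subfield generated by $\zeta$, let $n=|G|$, and let
$t_1,\dots,t_n$ be variables fixed by $G$. By Lemma~\ref{monotone}, it is
enough to construct a chain
\[
U_{G,\chi}\rightsquigarrow k(x_g: g\in G)\hookrightarrow
E(t_1,\dots,t_n)\rightsquigarrow\cdots\rightsquigarrow E(t_1)
\rightsquigarrow E .
\]

In characteristic $0$ the first two fields coincide, and we omit the first
arrow. In positive characteristic, the ring homomorphism $\Z[\zeta]\to k$
preserving $\zeta$ is surjective and equivariant, so its kernel is a
$G$-stable maximal ideal $\mathfrak p$. Extend the $\mathfrak p$-adic
valuation to $U_{G,\chi}$ by giving a polynomial the least valuation of its
coefficients. This discrete valuation is $G$-invariant and has residue
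field $k(x_g:g\in G)$.

For the embedding, choose a basis $a_1,\dots,a_n$ of $E$ over $E^G$ and
extend the inclusion $k\subset E$ by
\[
x_g\longmapsto g(a_1)t_1+\dots+g(a_n)t_n .
\]
The matrix $(g(a_j))_{g,j}$ is invertible by linear independence of
automorphisms, so these $n$ linear forms are algebraically independent over
$E$. We thus obtain an embedding of fields. It is equivariant, since $h$
carries the image of $x_g$ to the image of $x_{hg}$.

The remaining arrows are given by the $t_j$-adic valuations.
\end{proof}

\section{Dimension shifting and bounding the order of the group}
\label{shifting}

Given $e$ and $N$, define integers $b_1,\dots,b_d$ by
\[
b_1=(\ell e)!\,,\qquad
b_{i+1}=\bigl(b_i\cdot (N_{b_i})^{\,b_1b_2\cdots b_i}\bigr)!\,.
\]

\begin{thm}\label{inflation}
Let $F$ be $N$-bounded below degree $d$, and let
$\alpha\in H^d(F,\mu_\ell^{\otimes d})$ satisfy $\eind(\alpha)\le e$. Then
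there is a Galois extension $E/F$ of degree at most $b_d$, containing
$\mu_\ell$, such that $\alpha$ is inflated from
$H^d(\Gal(E/F),\mu_\ell^{\otimes d})$.
\end{thm}

We first deduce the main theorem.

\begin{thm}[Krashen]\label{main}
Let $F$ be $N$-bounded below degree $d$, and let
$\alpha\in H^d(F,\mu_\ell^{\otimes d})$ satisfy $\eind(\alpha)\le e$. Then
$\lambda(\alpha)$ is at most a constant depending only on $\ell$, $d$, $e$
and $N$, namely
\[
\lambda(\alpha)\le\max_{(G,\chi,c),\ |G|\le b_d}\lambda(c(U_{G,\chi})).
\]
\end{thm}

\begin{proof}
Take $E$ as in Theorem~\ref{inflation}, put $G=\Gal(E/F)$, and let $\chi$
be the character by which $G$ acts on $\mu_\ell$. A choice of $\zeta$ makes
$E$ a $(G,\chi)$-field, and $\alpha=c(E)$ for some $c$. The inequality now
follows from Theorem~\ref{generic}. The maximum is finite because, up to
isomorphism, there are only finitely many triples $(G,\chi,c)$ with
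$|G|\le b_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inflation}]
We work in a fixed separable closure of $F$. Put $M_0=\mu_\ell^{\otimes d}$
and $\alpha_0=\alpha$. For $i=1,\dots,d$ we will construct
\begin{itemize}
\item a Galois extension $E_i/F$ that splits $\alpha_{i-1}$, with group
$G_i$ of order at most $b_i$, such that
$F(\mu_\ell)\subset E_1\subset\dots\subset E_i$;
\item a $G_i$-module $M_i$, free over $\Z/\ell$ of rank at most
$b_1\cdots b_i$;
\item a class $\alpha_i\in H^{d-i}(F,M_i)$ that maps to $\alpha_{i-1}$ under
the connecting map of a short exact sequence of $G_i$-modules.
\end{itemize}
To obtain $E_1$, adjoin $\mu_\ell$ to a separable splitting field of
$\alpha$ of degree at most $e$, and take the Galois closure over $F$.

\smallskip\noindent
\emph{From $E_i$ to $M_i$ and $\alpha_i$.}
Define $M_i$ by the exact sequence of $G_i$-modules
\begin{equation}\label{shift}
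0\longrightarrow M_{i-1}\overset{\iota}{\longrightarrow}
\Map(G_i,M_{i-1})\longrightarrow M_i\longrightarrow 0,
\end{equation}
where $(gf)(h)=f(hg)$ and $\iota(m)(h)=hm$. Evaluation at $1$ is an additive
left inverse of $\iota$. As an abelian group, $M_i$ is therefore a direct
sum of $|G_i|-1$ copies of $M_{i-1}$, so it is free over $\Z/\ell$ of rank
at most $b_1\cdots b_i$. The middle term of \eqref{shift} is coinduced from
$\Gamma_{E_i}$ to $\Gamma_F$, and Shapiro's lemma \cite[I, \S 2.5]{Ser}
identifies
\[
\iota_*\colon H^q(F,M_{i-1})\longrightarrow
H^q(F,\Map(G_i,M_{i-1}))\cong H^q(E_i,M_{i-1})
\]
with restriction to $E_i$. Thus $\iota_*\alpha_{i-1}=0$, and so
$\alpha_{i-1}=\delta_i\alpha_i$ for some $\alpha_i\in H^{d-i}(F,M_i)$, where
$\delta_i$ is the connecting map of \eqref{shift}.

\smallskip\noindent
\emph{From $\alpha_i$ to $E_{i+1}$, when $i<d$.}
The group $\Gamma_{E_i}$ acts trivially on both $M_i$ and $\mu_\ell$. Over
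$E_i$, then, $M_i$ is a direct sum of at most $b_1\cdots b_i$ copies of
$\mu_\ell^{\otimes(d-i)}$. Since $0<d-i<d$ and $[E_i:F]\le b_i$, each
component of $(\alpha_i)_{E_i}$ is split by a separable extension of $E_i$
of degree at most $N_{b_i}$. Let $E_{i+1}$ be the Galois closure over $F$ of
the compositum of $E_i$ with these extensions. It splits $\alpha_i$, and
$[E_{i+1}:F]\le b_{i+1}$.

\smallskip
Finally, let $E=E_d$. All the sequences \eqref{shift} may be regarded as
sequences of $G_d$-modules, and
\[
\alpha_d\in H^0(F,M_d)=H^0(G_d,M_d).
\]
Since inflation commutes with connecting maps,
$\alpha=\delta_1\cdots\delta_d\,\alpha_d$ is inflated from
$H^d(G_d,\mu_\ell^{\otimes d})$.
\end{proof}

\end{document}
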